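\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rs}{rs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the maximum diameter in independent set reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In independent set reconfiguration, $k$ tokens sit on an independent set of a graph and are moved one at a time so that they remain independent. Depending on the rule, a token may jump to any vertex or must slide along an edge. How many moves can a solvable instance on $n$ vertices require? For jumping, Bousquet, Durain, Pierron and Thomass\'e placed the answer between $n^{2\lfloor k/3\rfloor-o(1)}$ and $o(n^{k-1})$, leaving the exponent open for every $k\ge4$. We show that the answer is $n^{k-1-o(1)}$ for every fixed $k\ge2$, under both rules, and more generally that it is $\binom{n}{k-1}^{1+o(1)}$ whenever $2\le k=o(n)$. The lower bound comes from folding a long chain of cliques onto few vertices without creating any further clique, an idea from graph bootstrap percolation. The same construction shows that, under the Strong Exponential Time Hypothesis, solvability cannot be decided in time $O(n^{k-1-\eps})$ for any $k\ge4$.
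\end{abstract}

\section{Introduction}

Independent set reconfiguration goes back to the sliding tokens puzzle of Hearn and Demaine~\cite{HD}. Tokens are placed on an independent set of size $k$ in a graph $G$. A move takes one token to a new vertex, and the occupied vertices have to remain independent. In \emph{token sliding} the token must travel along an edge of $G$. In \emph{token jumping}, introduced by Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM}, it may go anywhere. Under either rule, deciding whether one given set can be turned into another is PSPACE-complete~\cite{HD,Ito,KMM}. The dependence of this problem on the number of tokens has been studied extensively; see the survey~\cite{survey}.

Let $\cJ_k(G)$ and $\cS_k(G)$ be the graphs whose vertices are the independent $k$-sets of $G$, two sets being adjacent if they differ by one jump or by one slide, respectively. We are interested in
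\begin{align*}
 J_k(n)&=\max\{\diam C: C\text{ is a component of }\cJ_k(G),\ |V(G)|=n\},\\
 S_k(n)&=\max\{\diam C: C\text{ is a component of }\cS_k(G),\ |V(G)|=n\}.
\end{align*}
In a shortest sequence of jumps, no two moves leave the same $(k-1)$-set in place. Hence
\begin{equation}\label{eq:trivial}
 J_k(n)\le\binom{n}{k-1}.
\end{equation}
This argument fails for sliding, where a token may have to make many moves in a row. There the obvious bound is $\binom nk$.

The problem of determining $J_k(n)$ was raised by Bousquet, Durain, Pierron and Thomass\'e~\cite{BDPT}. They showed that $J_2(n)$ is linear, and they used the hypergraph removal lemma to prove that $J_k(n)=o(n^{k-1})$ for $k\ge3$. In the other direction they proved that $J_3(n)\ge n^{2-o(1)}$ and, more generally, that $J_k(n)\ge n^{2\lfloor k/3\rfloor-o(1)}$. Already for $k=4$ this leaves the exponent anywhere between $2$ and $3$, and the gap grows linearly with $k$. To our knowledge these have remained the best bounds.

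The corresponding question for an arbitrary family of $k$-sets is well understood. It asks for the largest diameter of a strongly connected simplicial complex, and was studied by Santos~\cite{Santos}. Criado and Santos~\cite{CS} showed that the answer has order $n^{k-1}$, Bohman and Newman~\cite{BN} gave its asymptotics, and Glock, Parczyk, Rathke and Szab\'o~\cite{GPRS} determined it exactly for large $n$. In our problem the family cannot be chosen freely. We only decide which \emph{pairs} of vertices may be occupied together, and we must then accept every $k$-set all of whose pairs are allowed.

Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} faced a difficulty of the same kind in graph bootstrap percolation. To make that process slow, they took a long chain of cliques and let it return to the same vertices many times, in such a way that edges from different parts of the chain never form an unwanted, or \emph{external}, near-clique. We follow this plan to prove our main result.

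\begin{theorem}\label{thm:lower}
For each $k\ge2$ there is a constant $C_k$ with the following property. For all large $n$ there is a graph $G$ on $n$ vertices such that $\cJ_k(G)=\cS_k(G)$ is a path with at least $n^{k-1}e^{-C_k\sqrt{\log n}}$ edges.
\end{theorem}

We complement this with two upper bounds. Let $\rs(n)$ be the largest number of triangles in an $n$-vertex graph in which every edge lies in exactly one triangle. Ruzsa and Szemer\'edi~\cite{RS} proved that $n^2e^{-O(\sqrt{\log n})}\le\rs(n)=o(n^2)$, using Behrend's construction~\cite{Behrend} for the lower bound.

\begin{theorem}\label{thm:upper}
We have $S_k(n)\le 22kn\binom{n}{k-2}$ for $n\ge k\ge2$, and $J_k(n)\le3\binom{n}{k-3}\rs(n)$ for $n\ge k\ge3$.
\end{theorem}

It follows that for every fixed $k\ge2$,
\[
 J_k(n)=n^{k-1-o(1)}\qquad\text{and}\qquad S_k(n)=n^{k-1-o(1)}.
\]
The second bound in Theorem~\ref{thm:upper} also accounts for the error term in Theorem~\ref{thm:lower}: replacing it by $e^{-o(\sqrt{\log n})}$ for even one $k\ge3$ would give the same improvement over Behrend's bound for $\rs(n)$.

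The estimate~\eqref{eq:trivial} remains sharp on the logarithmic scale when the number of tokens grows.

\begin{theorem}\label{thm:growing}
If $2\le k=k(n)=o(n)$, then both $J_k(n)$ and $S_k(n)$ are $\binom{n}{k-1}^{1+o(1)}$.
\end{theorem}

Our last result concerns the time needed to decide whether two independent $k$-sets are connected by moves. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every $\eps>0$ there is a $w$ such that satisfiability of $w$-CNF formulas in $N$ variables cannot be decided in time $O(2^{(1-\eps)N})$. We write $\omega$ for the exponent of matrix multiplication.

\begin{theorem}\label{thm:time}
Fix $k\ge4$ and $\eps>0$. Under SETH, neither token jumping nor token sliding with $k$ tokens can be decided in time $O(n^{k-1-\eps})$. Token jumping can be decided in time $n^{k-3+\omega+o(1)}$.
\end{theorem}

The two exponents for jumping agree if $\omega=2$. By comparison, a single independent $k$-set can be found in time $n^{\omega k/3+O(1)}$~\cite{NP}.

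Let us indicate where the ingredients of Theorem~\ref{thm:lower} come from. The cliques in the chains of~\cite{BPRS} are nearly edge-disjoint, so those chains have at most quadratic length. Ours has to reuse edges heavily, and we generate it with a counter instead of at random. To exclude external cliques we use the fact that the inner products of $k$ vectors determine whether their sum is zero. This form of Behrend's idea was used by Abboud, Lewi and Williams~\cite{ALW} to reduce $k$-SUM to clique problems. A geometric version was used by Gowers and Janzer~\cite{GJ} to build graphs with many copies of $K_k$, no two of which share a $K_{k-1}$. Behrend sets were combined with chains of cliques by Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS}, and in the case $k=3$ of~\cite{BDPT}. What is new here is a way of linking $n^{k-1-o(1)}$ cliques into a single chain.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}; these sections can be read independently. Sections~\ref{sec:growing} and~\ref{sec:time} contain the proofs of Theorems~\ref{thm:growing} and~\ref{thm:time}, and Section~\ref{sec:problems} lists some questions that remain.

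Throughout we work in the complement $H$ of $G$. A \emph{configuration} is then a $k$-clique of $H$, a jump exchanges one of its vertices for another, and the jump is a slide exactly when the two exchanged vertices are \emph{non-adjacent} in $H$.

\section{Upper bounds on $J_k(n)$ and $S_k(n)$}\label{sec:upper}

We begin with the bound for jumping, which reduces at once to three tokens.

\begin{lemma}\label{lem:jump}
For $n\ge k\ge3$ we have $J_k(n)\le3\binom{n}{k-3}\rs(n)$.
\end{lemma}
\begin{proof}
Let $Q_0,\dots,Q_L$ be a shortest sequence of jumps from $Q_0$ to $Q_L$, and select $Q_0,Q_3,Q_6,\dots$. This gives more than $L/3$ configurations, at pairwise distance at least $3$.

Fix a set $\sigma$ of $k-3$ vertices, and consider the triangles $Q\setminus\sigma$ for the selected $Q\supseteq\sigma$. They are edge-disjoint, since no two selected configurations are adjacent. Suppose that their union contained a further triangle $\Delta$. Then $\Delta$ would share an edge with each of two of them, and $\sigma\cup\Delta$ would be a configuration adjacent to two selected ones, which is impossible. So $\sigma$ lies in at most $\rs(n)$ selected configurations. Summing over $\sigma$ gives the result.
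\end{proof}

For sliding we first study two tokens. Given a graph $F$, let $\cG(F)$ be the graph on $E(F)$ in which distinct edges $ab$ and $ab'$ are adjacent when $bb'\notin E(F)$. This is the \emph{Gallai graph} of $F$, and its edges are the slides of two tokens. The three edges of an induced four-vertex path in $F$ lie in one component of $\cG(F)$. We call a component \emph{tangled} if it contains three such edges, and we put
\[
 W(F)=\sum_{C\text{ tangled}}(\diam C+1).
\]

A \emph{module} of $F$ is a non-empty set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. If $V(F)$ is partitioned into modules, then any two parts are joined completely or not at all, so they form the vertices of a quotient graph. We use the following theorem of Gallai~\cite{Gallai}. If $F$ has at least two vertices and both $F$ and its complement are connected, then $V(F)$ has a partition into at least two modules whose quotient has no modules except its single vertices and its whole vertex set.

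\begin{lemma}\label{lem:two}
If $F$ has $n\ge1$ vertices, then $W(F)\le21(n-1)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, partition $V(F)$ into modules $M_1,\dots,M_m$ with $m\ge2$ as follows. If $F$ is disconnected, take its components. If the complement of $F$ is disconnected, take the components of the complement. Otherwise take Gallai's partition. An edge is a \emph{cross edge} if its ends lie in different parts.

Suppose that $a,b\in M_i$ and that $ab$ slides to $ab'$. Then $b'$ is adjacent to $a$ but not to $b$, so $b'\in M_i$. Hence each component of $\cG(F)$ either is a component of some $\cG(F[M_i])$ or consists of cross edges. By induction, those of the first kind contribute at most $21(n-m)$ to $W(F)$.

If $F$ is disconnected there are no cross edges. If its complement is disconnected, then every induced four-vertex path lies inside one part, since such a path has a connected complement. In both cases we are done. In the third case we show that any two cross edges are at distance at most $10m$ in $\cG(F)$. This suffices, as $10m+1\le21(m-1)$.

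\begin{claim}\label{cl:reach}
For every cross edge $e$ and every vertex $y$, some edge containing $y$ is within distance $2m$ of $e$.
\end{claim}
\begin{proof}
Let $F^*$ be the quotient. Fix an edge of $F^*$, and let $V_r$ be the set of vertices covered by the edges within distance $r$ of it in $\cG(F^*)$. These edges form a connected graph on $V_r$. If $V_r\ne V(F^*)$ then $V_r$ is not a module, so some vertex outside $V_r$ is adjacent to exactly one end of one of these edges. That vertex belongs to $V_{r+1}$. Thus, starting from any edge of $F^*$, we can bring a token to any vertex of $F^*$ in at most $m$ slides.

A slide in $F^*$ can be copied in $F$, with the moving token landing on any vertex we like of its new part. Let $M$ be the part containing $y$. As the complement of $F$ is connected, some other part $M'$ is not joined to $M$. Starting from $e$, first bring a token to $M'$. At that moment neither token is in $M$. Then bring a token to $M$, and let it land on $y$.
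\end{proof}

The next claim is a quantitative form of the triangle lemma from the theory of comparability graphs; see~\cite{Golumbic}.

\begin{claim}\label{cl:triangle}
If $xyz$ is a triangle and $xz$ is a cross edge, then $xz$ is within distance $4m$ of $xy$ or of $zy$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:reach} there is a walk $xz=e_0,e_1,\dots,e_r$ in $\cG(F)$ with $y\in e_r$ and $r\le2m$. Let $j\ge1$ be the first index for which $y$ fails to be adjacent to both ends of $e_j$, and write $e_{j-1}=ab$ and $e_j=ab'$. Then $y$ is adjacent to $a$ and $b$ but not to $b'$. Also $y\ne b'$, because $bb'\notin E(F)$. So $ab'$ slides to $ay$, and $ay$ is within distance $j+1$ of $xz$.

Up to time $j-1$, the token that reaches $a$ has visited only neighbours of $y$. We can therefore repeat its moves with the other token fixed at $y$. This leads from $xy$ or $zy$ to $ay$ in at most $j-1$ slides. The two distances add up to at most $2j\le4m$.
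\end{proof}

Now let $xy$ and $xz$ be cross edges. If $yz\notin E(F)$, they are at distance at most $1$. Otherwise we apply Claim~\ref{cl:triangle} to each of them. Either they are within distance $4m$ of each other, or both are within distance $4m$ of $yz$. In all cases their distance is at most $8m$.

Finally, let $e$ and $xy$ be arbitrary cross edges. By Claim~\ref{cl:reach}, $e$ is within distance $2m$ of an edge containing $x$, which is again a cross edge. So $e$ is within distance $10m$ of $xy$, as required.
\end{proof}

To pass to $k$ tokens, we delay the moves of one token for as long as possible.

\begin{lemma}\label{lem:slide}
For $n\ge k\ge2$ we have $S_k(n)\le22kn\binom{n}{k-2}$.
\end{lemma}
\begin{proof}
For a $(k-2)$-clique $\sigma$ of $H$, let $H_\sigma$ be the subgraph induced on the common neighbours of $\sigma$, where $H_\emptyset=H$. Take a shortest sequence of slides between two configurations, and let $L$ be its length. Some token makes at least $L/k$ of the moves; call it red. A \emph{run} is a maximal block of consecutive moves by the red token.

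Consider a run along $p_0,p_1,\dots,p_r$ that is followed by a move of another token from $u$ to $u'$. Let $\sigma$ be the set occupied by the remaining $k-2$ tokens. If $u'$ is adjacent to all of $p_0,\dots,p_r$, then we may make the move from $u$ to $u'$ before the run. Such an exchange preserves the length of the sequence and the number of red moves, and it makes some red moves later. We may therefore assume that no exchange is possible.

For a run as above, let $i<r$ be the largest index with $p_iu'\notin E(H)$. Note that $p_i\ne u'$, since $p_i$ is adjacent to $u$ and $u'$ is not. The pairs $p_ip_{i+1}$, $uu'$ and $p_iu'$ are non-edges, so $p_i,u,p_{i+1},u'$ is an induced path in $H_\sigma$. Hence all of $p_0u,\dots,p_ru$ lie in one tangled component of $\cG(H_\sigma)$.

Our sequence is shortest, so for each $\sigma$ and each component $C$ of $\cG(H_\sigma)$ it contains at most $\diam C+1$ configurations $\sigma\cup e$ with $e\in C$. A run at the very end of the sequence has fewer than $n$ moves. By Lemma~\ref{lem:two},
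\[
 L/k\le n+\sum_\sigma W(H_\sigma)\le22n\binom{n}{k-2}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:jump} and~\ref{lem:slide} together give Theorem~\ref{thm:upper}.

\section{Lower bounds for a fixed number of tokens}\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}. We fix $k\ge2$, and allow implicit constants to depend on $k$.

Adapting the terminology of~\cite{BPRS}, we call a sequence $Q_0,\dots,Q_L$ of distinct $k$-cliques of a graph $H$ a \emph{chain} if $|Q_s\cap Q_{s'}|=k-1$ holds exactly when $|s-s'|=1$. Any other $k$-clique of $H$ is \emph{external}, and the chain is \emph{good} if there are no external cliques.

\begin{observation}\label{obs:good}
If $H$ is $k$-partite, then every jump is a slide. If moreover $H$ has a good chain $Q_0,\dots,Q_L$, and $G$ is the complement of $H$, then $\cJ_k(G)=\cS_k(G)$ is a path with $L$ edges.
\end{observation}
\begin{proof}
Every configuration has one vertex in each class. So the two vertices exchanged by a jump lie in the same class and are non-adjacent. The second statement now follows from the definitions.
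\end{proof}

The simplest good chain consists of the intervals of length $k$ in a sequence of distinct vertices, and it has only linear length. We shall keep this shape but let the sequence repeat vertices very often.

\medskip
\noindent\textbf{Outline.} The first $k-1$ tokens store the digits of a counter, and the last token stores a checksum. Any $k-1$ tokens then determine the value of the counter, so distant cliques of the chain are not adjacent. Each vertex also carries a short label, which records the inner products of the $k$ stored vectors. An edge checks just one of these inner products, but the edges of a clique together force the checksum to be correct. To advance the counter we update the tokens in turn. Most cliques of the chain therefore involve two different labels, and we design the labels so that a check against one of them is also a check against the other.
\medskip

Let $m\ge2$, and put
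\[
 q=2^m,\qquad \ell=(k-1)m,\qquad T=q^\ell=2^{(k-1)m^2}.
\]
For $0\le t<T$, let $d_1,\dots,d_\ell$ be the digits of $t$ in base $q$, starting with the least significant. Cut this list into $k-1$ consecutive blocks $x_1(t),\dots,x_{k-1}(t)$ of length $m$. We regard the blocks as vectors in $\ZZ^m$, and we define $x_k(t)\in\ZZ^m$ by
\begin{equation}\label{eq:checksum}
 x_1(t)+\dots+x_k(t)=0.
\end{equation}
Thus $x_i(t)\in B_i$, where $B_i=\{0,\dots,q-1\}^m$ for $i<k$ and $B_k=\{-(k-1)(q-1),\dots,0\}^m$.

Let $c(t)$ be the largest $c\ge0$ with $d_1=\dots=d_c=q-1$. We have $c(t)=\ell$ only for $t=T-1$. For any other $t$, adding $1$ lowers the first $c(t)$ digits by $q-1$ and raises the next digit by $1$. So there are vectors $\delta_i(c)$, for $1\le i\le k$ and $0\le c<\ell$, such that
\begin{equation}\label{eq:step}
 x_i(t+1)=x_i(t)+\delta_i(c(t))\qquad(0\le t\le T-2).
\end{equation}
We also set $\delta_i(\ell)=0$. All coordinates of the vectors $x_i(t)$ and $\delta_i(c)$ are less than $kq$ in absolute value.

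Let $\phi\in\ZZ/4\ZZ$ and $0\le c\le\ell$. Since $4$ divides $q$, we have $t\equiv\phi\pmod4$ and $c(t)=c$ if and only if
\begin{equation}\label{eq:digits}
 d_1\equiv\phi\pmod 4,\qquad d_j=q-1\ \text{ for }1\le j\le c,\qquad d_{c+1}\ne q-1,
\end{equation}
the last condition being omitted when $c=\ell$. Each of these conditions involves a single digit.

A \emph{label} is a tuple $\tau=(\phi,c,\Gamma,\Lambda)$. Here $\phi\in\ZZ/4\ZZ$ is its \emph{phase}, $0\le c\le\ell$, and $\Gamma$ and $\Lambda$ are $k\times k$ integer matrices with entries of absolute value at most $mk^2q^2$. We require that $\Gamma$ is symmetric and that its entries sum to $0$. A vector $z\in B_i$ \emph{fits $\tau$ at $i$} if
\begin{enumerate}
\item[(F1)] $\ip zz=\Gamma_{ii}$,
\item[(F2)] $\ip z{\delta_j(c)}=\Lambda_{ij}$ for all $1\le j\le k$, and
\item[(F3)] in the case $i<k$, the entries of $z$, read as the $i$th block of digits, satisfy those conditions in~\eqref{eq:digits} that concern this block.
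\end{enumerate}
A label $\tau'=(\phi',c',\Gamma',\Lambda')$ \emph{follows} $\tau$ if $\phi'=\phi+1$, $c<\ell$, and
\begin{equation}\label{eq:follows}
 \Gamma'_{ij}=\Gamma_{ij}+\Lambda_{ij}+\Lambda_{ji}+\ip{\delta_i(c)}{\delta_j(c)}\qquad\text{for all }i,j.
\end{equation}

For $0\le t<T$, let $\tau(t)$ be given by $\phi=t\bmod4$, $c=c(t)$,
\[
 \Gamma_{ij}=\ip{x_i(t)}{x_j(t)}\qquad\text{and}\qquad\Lambda_{ij}=\ip{x_i(t)}{\delta_j(c(t))}.
\]
This is a label by~\eqref{eq:checksum}, and $x_i(t)$ fits $\tau(t)$ at $i$. By~\eqref{eq:step}, $\tau(t+1)$ follows $\tau(t)$ for $t\le T-2$. The next lemma says that the states of the counter can be recognised by looking at two vectors at a time.

\begin{lemma}\label{lem:certify}
Let $\tau=(\phi,c,\Gamma,\Lambda)$ be a label. Suppose that $z_i$ fits $\tau$ at $i$ for each $i$, and that $\ip{z_i}{z_j}=\Gamma_{ij}$ for all $i<j$. Then there is a $t$ with $\tau(t)=\tau$ and $x_i(t)=z_i$ for all $i$.
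\end{lemma}
\begin{proof}
By (F1) and symmetry, $\ip{z_i}{z_j}=\Gamma_{ij}$ for all $i$ and $j$. Hence
\[
 \|z_1+\dots+z_k\|^2=\sum_{i,j}\Gamma_{ij}=0.
\]
Let $t$ be the number whose blocks of digits are $z_1,\dots,z_{k-1}$. Then $x_k(t)=z_k$ by~\eqref{eq:checksum}. By (F3), all conditions in~\eqref{eq:digits} hold, so $t\equiv\phi\pmod4$ and $c(t)=c$. The first matrix of $\tau(t)$ is $\Gamma$, and by (F2) the second is $\Lambda$.
\end{proof}

We can now define the graph $H$. Its vertices are the triples $(i,z,\tau)$ such that $z$ fits $\tau$ at $i$. We call $i$ the \emph{class} of such a vertex, and the phase of $\tau$ its phase. There are no edges inside a class. Between classes $i<j$ there are edges of two kinds; in describing them we write $\tau=(\phi,c,\Gamma,\Lambda)$.
\begin{itemize}
\item A \emph{level edge} joins $(i,p_i,\tau)$ to $(j,p_j,\tau)$ whenever $\ip{p_i}{p_j}=\Gamma_{ij}$.
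\item A \emph{slanted edge} joins $(i,p_i+\delta_i(c),\tau')$ to $(j,p_j,\tau)$ whenever $\ip{p_i}{p_j}=\Gamma_{ij}$, the label $\tau'$ follows $\tau$, and for both $g\in\{i,j\}$ the vector $p_g$ fits $\tau$ at $g$ and the vector $p_g+\delta_g(c)$ fits $\tau'$ at $g$.
\end{itemize}

Put $v_i(t)=(i,x_i(t),\tau(t))$, and consider the sequence
\begin{equation}\label{eq:sequence}
 v_1(0),\dots,v_k(0),\ v_1(1),\dots,v_k(1),\ \dots,\ v_1(T-1),\dots,v_k(T-1).
\end{equation}
For $0\le s\le k(T-1)$, let $Q_s$ consist of its terms in positions $s+1,\dots,s+k$. That is, for $0\le a<k$,
\[
 Q_{kt+a}=\{v_1(t+1),\dots,v_a(t+1),\,v_{a+1}(t),\dots,v_k(t)\}.
\]
For $i<j$, the pair $v_i(t)v_j(t)$ is a level edge and the pair $v_i(t+1)v_j(t)$ is a slanted edge. So each $Q_s$ is a $k$-clique of $H$.

\begin{lemma}\label{lem:chain}
The cliques $Q_0,\dots,Q_{k(T-1)}$ form a chain.
\end{lemma}
\begin{proof}
Consecutive cliques share at least $k-1$ vertices. Conversely, let $I$ be the set of classes in which $Q_s$ and $Q_{s'}$ have the same vertex, and suppose that $|I|\ge k-1$. It is enough to show that $|I|\le k-|s-s'|$.

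For $i\in I$, let the common vertex occur as the term $v_i(t_i)$ in $Q_s$ and as the term $v_i(t_i')$ in $Q_{s'}$. Comparing phases, we see that each $t'_i-t_i$ is a multiple of $4$. Any two of these numbers differ by at most $2$, so they have a common value $h$.

Let $u=\min_{i\in I}t_i$. Then $\tau(u)=\tau(u+h)$, and in particular $c(u)=c(u+h)$. For $i\in I$ we have $x_i(t_i)=x_i(t_i+h)$ and $t_i\in\{u,u+1\}$. Using~\eqref{eq:step} when $t_i=u+1$, we get $x_i(u)=x_i(u+h)$. By~\eqref{eq:checksum} this equality holds for every $i$, so $h=0$. The common vertices therefore occupy the same positions of~\eqref{eq:sequence} in both cliques, and hence $|I|\le k-|s-s'|$.
\end{proof}

\begin{lemma}\label{lem:good}
The chain $Q_0,\dots,Q_{k(T-1)}$ is good.
\end{lemma}
\begin{proof}
Let $Q=\{(i,z_i,\tau_i):1\le i\le k\}$ be a $k$-clique of $H$, and let $\phi_i$ be the phase of $\tau_i$. For $i<j$ we have $\phi_i-\phi_j=0$ if the corresponding edge is level, and $\phi_i-\phi_j=1$ if it is slanted. Thus every $\phi_i$ is $\phi_k$ or $\phi_k+1$. The difference $-1$ cannot occur, so there is an $a$ with $0\le a<k$ such that $\phi_i=\phi_k+1$ exactly when $i\le a$. The vertices with $i>a$ are joined by level edges, and so have a common label $\tau=(\phi,c,\Gamma,\Lambda)$.

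If $a=0$, then Lemma~\ref{lem:certify} shows that $Q=Q_{kt}$ for some $t$.

Suppose that $a\ge1$. The vertices with $i\le a$ also have a common label, say $\tau'=(\phi',c',\Gamma',\Lambda')$. Define
\[
 p_i=\begin{cases}z_i-\delta_i(c)&\text{if }i\le a,\\ z_i&\text{if }i>a,\end{cases}
 \qquad\text{and}\qquad p_i'=p_i+\delta_i(c).
\]
Every vertex of $Q$ lies on a slanted edge within $Q$. Hence $\tau'$ follows $\tau$ and, for every $i$, the vector $p_i$ fits $\tau$ at $i$ and $p_i'$ fits $\tau'$ at $i$. Expanding $\ip{p_i'}{p_j'}$ and using (F2) and~\eqref{eq:follows}, we find that
\begin{equation}\label{eq:transfer}
 \ip{p_i'}{p_j'}-\Gamma'_{ij}=\ip{p_i}{p_j}-\Gamma_{ij}.
\end{equation}
Let $i<j$, and consider the edge of $Q$ between classes $i$ and $j$. If $j\le a$, this edge shows that the left side of~\eqref{eq:transfer} is zero. If $j>a$, it shows that the right side is zero. So both sides vanish for all $i<j$.

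We may now apply Lemma~\ref{lem:certify} twice. It gives $t$ and $t'$ with $\tau(t)=\tau$ and $\tau(t')=\tau'$ such that $x_i(t)=p_i$ and $x_i(t')=p_i'$ for all $i$. As $c<\ell$ we have $t\le T-2$, and then~\eqref{eq:step} shows that $t'=t+1$. Therefore $Q=Q_{kt+a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are at most $4(\ell+1)(2mk^2q^2+1)^{2k^2}=2^{O(m)}$ labels, and $|B_i|\le(kq)^m=2^{m^2+O(m)}$. So for some constant $C$,
\begin{equation}\label{eq:size}
 |V(H)|\le2^{m^2+Cm}.
\end{equation}
Given a large $n$, choose the largest $m$ with $2^{m^2+Cm}\le n$. Then $m^2\ge\log_2n-O(\sqrt{\log n})$, and hence
\begin{equation}\label{eq:T}
 T=2^{(k-1)m^2}\ge n^{k-1}e^{-O(\sqrt{\log n})}.
\end{equation}
Add isolated vertices to $H$ until it has $n$ vertices. The result is $k$-partite and has a good chain $Q_0,\dots,Q_{k(T-1)}$, so Observation~\ref{obs:good} applies.
\end{proof}

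\section{A growing number of tokens}\label{sec:growing}

The labels of Section~\ref{sec:lower} become too expensive when $k$ is large. To prove Theorem~\ref{thm:growing} we therefore split the tokens into groups of bounded size. Each group gets its own chain, and can advance only if the next group runs back and forth. A device of this kind was used in~\cite{BDPT} with groups of three tokens.

\begin{lemma}\label{lem:product}
Let $H$ be the graph of Section~\ref{sec:lower} for $r\ge2$ tokens, and let $T$ be the length of its counter. If $b\ge1$, $k\ge rb$ and $n\ge b|V(H)|+k-rb$, then $J_k(n)$ and $S_k(n)$ are both at least $(T/2-3)^b$.
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the sets of vertices of class $1$ in $H$ with phases $1$ and $3$, respectively. Call a clique \emph{free} if it avoids $U\cup U'$. The cliques $A=Q_0$ and $A'=Q_{r(T-4)}$ are free. One step along the chain changes the phase of the vertex of class $1$ by at most one, so no step leads directly from $U$ to $U'$ or back.

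Take disjoint copies $H_1,\dots,H_b$ of $H$, and join all pairs of vertices from different copies. For each $j<b$, delete the edges between the set $U$ in $H_j$ and the vertices of $H_{j+1}$ outside $A$. Also delete the edges between $U'$ in $H_j$ and the vertices of $H_{j+1}$ outside $A'$. Add $k-rb$ vertices joined to each other and to everything so far, and then add isolated vertices to reach order $n$.

This graph is $k$-partite, so jumps and slides coincide. A configuration amounts to a choice of one clique $R_j$ from the chain of each $H_j$, subject to the following rule for $j<b$: if $R_j$ meets $U$ then $R_{j+1}=A$, and if $R_j$ meets $U'$ then $R_{j+1}=A'$. A move shifts one $R_j$ by one step along its chain. By a \emph{$j$-crossing} we mean a sequence of moves that takes $R_j$ from one of $A,A'$ to the other.

We first check that crossings exist. Suppose that $R_j,\dots,R_b\in\{A,A'\}$, and that $j=1$ or $R_{j-1}$ is free. We claim that there is a $j$-crossing which fixes $R_1,\dots,R_{j-1}$ and ends with $R_j,\dots,R_b\in\{A,A'\}$. For $j=b$ we simply move along the chain. For $j<b$ we do the same, but pause whenever $R_j$ is about to enter $U$ or $U'$. At that moment $R_j$ is free, so by downward induction we can bring $R_{j+1}$ to the required clique. This proves the claim. In particular, from $(A,\dots,A)$ we can reach a configuration with $R_1=A'$.

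During any $j$-crossing, $R_j$ visits $Q_{rt}$ for $t=1,3,\dots,T-5$, in this order or its reverse. If $j<b$, then at these $T/2-2$ moments $R_{j+1}$ alternates between $A$ and $A'$. So a $j$-crossing contains $T/2-3$ non-overlapping $(j+1)$-crossings. A $b$-crossing has at least $T/2-3$ moves, and hence every $1$-crossing has at least $(T/2-3)^b$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
As $n/k\to\infty$, we have
\[
 \log\binom n{k-1}=(1+o(1))(k-1)\log(n/k),
\]
and this is much larger than $\log k$. For $k\le n/2$, Lemma~\ref{lem:slide} gives $S_k(n)\le44k^2\binom n{k-1}$. Together with~\eqref{eq:trivial}, this proves the upper bounds.

For the lower bounds we may pass to a subsequence on which $k$ is constant or tends to infinity. The first case is covered by Theorem~\ref{thm:lower}. In the second, fix $r\ge2$ and put $b=\lfloor k/r\rfloor$. By~\eqref{eq:T} there is a graph $H$ for $r$ tokens with at most $n/k$ vertices and $T\ge(n/k)^{r-1-o(1)}$. Since $b|V(H)|+k-rb\le n/2+r\le n$ for large $n$, Lemma~\ref{lem:product} shows that $\log J_k(n)$ and $\log S_k(n)$ are at least
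\[
 b\log(T/2-3)\ge\Bigl(1-\frac1r-o(1)\Bigr)k\log(n/k).
\]
As $r$ was arbitrary, the theorem follows.
\end{proof}

\section{The time needed to decide reachability}\label{sec:time}

Our counter runs through all binary strings of length $(k-1)m^2$. To prove the first part of Theorem~\ref{thm:time} we read these as truth assignments, and arrange for the chain to break at each satisfying one. Splitting the variables into blocks in this way is a standard method, due to Williams~\cite{Williams}.

\begin{lemma}\label{lem:seth}
Let $k\ge4$ and $0<\eps\le1$. If token jumping or token sliding with $k$ tokens can be decided in time $O(n^{k-1-\eps})$, then SETH is false.
\end{lemma}
\begin{proof}
Fix $w$, and let $\Phi$ be a $w$-CNF formula in $N$ variables; we may assume that it has $O(N^w)$ clauses. Build $H$ with $m=\lceil\sqrt{N/(k-1)}\,\rceil$, and add unused variables to $\Phi$ so that there are $(k-1)m^2$ of them. The binary digits of a number $0\le t<T$ then form an assignment, and for $i<k$ a vector in $B_i$ assigns values to the $i$th block of $m^2$ variables.

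Define a graph $H'$ as follows. Its vertices are the pairs $(v,D)$, where $v=(i,z,\tau)$ is a vertex of $H$ and $D$ is a clause, such that either $i=k$ or the partial assignment $z$ makes no literal of $D$ true. Join $(v,D)$ to $(v',D')$ if $vv'$ is a slanted edge, or if $vv'$ is a level edge and $D=D'$. The graph $H'$ is $k$-partite, so jumps and slides coincide.

By Lemma~\ref{lem:good}, every configuration of $H'$ lies above some $Q_s$, and by Lemma~\ref{lem:chain} a move changes $s$ by at most $1$. The configurations above $Q_{kt}$ are exactly the sets $Q_{kt}\times\{D\}$ for which $D$ is false under the assignment $t$. Moreover, if $D$ is false under $t$ and $D'$ is false under $t+1$, then replacing $(v_i(t),D)$ by $(v_i(t+1),D')$ for $i=1,\dots,k$ in turn is a legal sequence of moves.

If the assignment $0$ or $T-1$ satisfies $\Phi$, we are done. Otherwise choose one configuration above $Q_0$ and one above $Q_{k(T-1)}$. By the previous paragraph, they are connected if and only if $\Phi$ is unsatisfiable.

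By the count leading to~\eqref{eq:size}, there are at most $2^{N/(k-1)+o(N)}$ candidates for vertices of $H'$. Being a vertex and being an edge can both be tested in time polynomial in $N$. Since $k-1-\eps\ge2$, we can build $H'$ and run the supposed algorithm in total time $2^{(1-\eps/(k-1))N+o(N)}$. The saving in the exponent does not depend on $w$, so SETH fails.
\end{proof}

For the second part we use the fact that the Boolean product of two $n\times n$ matrices, together with a witness for each non-zero entry, can be computed in time $n^{\omega+o(1)}$; see Alon and Naor~\cite{AN}.

\begin{lemma}\label{lem:algorithm}
For fixed $k\ge3$, token jumping can be decided in time $n^{k-3+\omega+o(1)}$.
\end{lemma}
\begin{proof}
Let $H$ be the complement of the input graph, and define $H_\sigma$ as in Lemma~\ref{lem:slide}. We grow spanning forests in all the graphs $H_\sigma$ at once, by Bor\r{u}vka's method, starting with no edges.

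In each round, number the trees of each forest in binary. For each of the $O(\log n)$ choices of a bit position and a bit value, form the matrix whose row $\sigma$ marks those vertices of $H_\sigma$ whose tree has that value in that position. Multiply it by the adjacency matrix of $H$, with witnesses. This takes $O(n^{k-3})$ square products. If a vertex of $H_\sigma$ has a neighbour in a different tree, then one of the products supplies such a neighbour. We add these edges one by one, skipping any that would close a cycle. The number of trees that do not yet span a component at least halves, so $O(\log n)$ rounds suffice.

Now form a graph on the $(k-1)$-cliques of $H$ by joining $\sigma\cup\{u\}$ to $\sigma\cup\{v\}$ for each edge $uv$ of the forest in $H_\sigma$. It has $O(n^{k-1})$ vertices and edges. All $(k-1)$-subsets of a configuration lie in one of its components, and each of its edges joins two subsets of a configuration. So two configurations are connected by jumps if and only if their $(k-1)$-subsets lie in the same component.
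\end{proof}

Lemmas~\ref{lem:seth} and~\ref{lem:algorithm} prove Theorem~\ref{thm:time}.

\section{Open problems}\label{sec:problems}

We have found the exponents of $J_k(n)$ and $S_k(n)$, but not their orders of magnitude for $k\ge3$. For jumping, Theorem~\ref{thm:upper} ties the remaining factor to the Ruzsa--Szemer\'edi problem. For sliding we do not know whether any such factor is needed, although we expect that it is.

\begin{conjecture}
For every fixed $k\ge3$ we have $S_k(n)=o(n^{k-1})$.
\end{conjecture}

The conjectured bound holds whenever the tokens form a maximum independent set, since every jump is then a slide and Lemma~\ref{lem:jump} applies. A counterexample would thus have to make essential use of larger independent sets.

Two other questions seem natural. First, Theorem~\ref{thm:growing} does not cover a linear number of tokens. There Lemma~\ref{lem:product}, applied with a fixed graph $H$, gives an exponential lower bound, but we do not know the exponential growth rate of $\max_kJ_k(n)$. Second, the graph of Section~\ref{sec:lower} may have maximal cliques with fewer than $k$ vertices, so its clique complex need not be pure. Can a pure, strongly connected flag complex with $n$ vertices and facets of size $k$ have diameter $n^{k-1-o(1)}$ for every $k$?

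\begin{thebibliography}{99}

\bibitem{ALW} A.~Abboud, K.~Lewi and R.~Williams, Losing weight by gaining edges, in \emph{Algorithms -- ESA 2014}, Springer, 2014, 1--12.

\bibitem{AN} N.~Alon and M.~Naor, Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions, \emph{Algorithmica} 16 (1996), 434--449.

\bibitem{BKPS} J.~Balogh, G.~Kronenberg, A.~Pokrovskiy and T.~Szab\'o, The maximum length of $K_r$-bootstrap percolation, arXiv:1907.04559.

\bibitem{Behrend} F.~A.~Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{BN} T.~Bohman and A.~Newman, Complexes of nearly maximum diameter, arXiv:2204.11932.

\bibitem{BPRS} B.~Bollob\'as, M.~Przykucki, O.~Riordan and J.~Sahasrabudhe, On the maximum running time in graph bootstrap percolation, \emph{Electron. J. Combin.} 24(2) (2017).

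\bibitem{BDPT} N.~Bousquet, B.~Durain, T.~Pierron and S.~Thomass\'e, Extremal independent set reconfiguration, \emph{Electron. J. Combin.} 30(3) (2023).

\bibitem{survey} N.~Bousquet, A.~E.~Mouawad, N.~Nishimura and S.~Siebertz, A survey on the parameterized complexity of reconfiguration problems, \emph{Comput. Sci. Rev.} 53 (2024).

\bibitem{CS} F.~Criado and F.~Santos, The maximum diameter of pure simplicial complexes and pseudo-manifolds, \emph{Discrete Comput. Geom.} 58 (2017), 643--649.

\bibitem{Gallai} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GPRS} S.~Glock, O.~Parczyk, S.~Rathke and T.~Szab\'o, The maximum diameter of $d$-dimensional simplicial complexes, arXiv:2602.20890.

\bibitem{Golumbic} M.~C.~Golumbic, \emph{Algorithmic Graph Theory and Perfect Graphs}, Academic Press, 1980.

\bibitem{GJ} W.~T.~Gowers and B.~Janzer, Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problem for cliques, \emph{Combin. Probab. Comput.} 30 (2021), 591--608.

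\bibitem{HD} R.~A.~Hearn and E.~D.~Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, \emph{Theoret. Comput. Sci.} 343 (2005), 72--96.

\bibitem{IP} R.~Impagliazzo and R.~Paturi, On the complexity of $k$-SAT, \emph{J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{Ito} T.~Ito, E.~D.~Demaine, N.~J.~A.~Harvey, C.~H.~Papadimitriou, M.~Sideri, R.~Uehara and Y.~Uno, On the complexity of reconfiguration problems, \emph{Theoret. Comput. Sci.} 412 (2011), 1054--1065.

\bibitem{KMM} M.~Kami\'nski, P.~Medvedev and M.~Milani\v{c}, Complexity of independent set reconfigurability problems, \emph{Theoret. Comput. Sci.} 439 (2012), 9--15.

\bibitem{NP} J.~Ne\v{s}et\v{r}il and S.~Poljak, On the complexity of the subgraph problem, \emph{Comment. Math. Univ. Carolin.} 26 (1985), 415--419.

\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.

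\bibitem{Santos} F.~Santos, Recent progress on the combinatorial diameter of polytopes and simplicial complexes, \emph{TOP} 21 (2013), 426--460.

\bibitem{Williams} R.~Williams, A new algorithm for optimal 2-constraint satisfaction and its implications, \emph{Theoret. Comput. Sci.} 348 (2005), 357--365.

\end{thebibliography}

\end{document}
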